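\documentclass{article}

\usepackage{latexsym,fullpage,amssymb,url}
\usepackage{amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\NP}{{\sf NP}}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\MLA}{\textsc{Max-Lin-2 Above Average}}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newenvironment{proofof}[1]{\smallskip
\noindent {\bf Proof of #1.  }}{\hfill$\Box$\medskip}

\begin{document}

\title{Constraint Satisfaction Above Average with No Restriction on Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given linear equations over $\F$ of total weight $W$, can we satisfy weight $W/2+k/2$? When each equation has at most $c$ variables, Kim and Williams gave a kernel with $c(c+1)k/2$ variables and hence an $O^{\star}(2^{c(c+1)k/2})$-time algorithm. For unbounded arity, the best previous results are an $O^{\star}(2^{O(k\log k)})$-time algorithm and a kernel with $O(k^2\log k)$ variables, whose size is exponential in $k$.

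We show that the arity plays no role. The unrestricted problem can be solved in randomized time $O^{\star}(2^k)$ and in deterministic time $O^{\star}(4^k)$, and it has a randomized kernel with $(1+\eps)k$ variables for every $\eps>0$. The linear dependence on $k$ is optimal under the Exponential Time Hypothesis. We also give a randomized kernel of total size $k^{O(\log k)}$ and a randomized compression to $O(k^4)$ bits. Whether there is a kernel of polynomial size remains open.

Finally, we prove that permutation CSPs of every fixed arity have kernels with $O(k)$ variables. This was known for arity at most three.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP) we assign values to variables and try to maximize the total weight of the satisfied constraints. A uniformly random assignment provides a baseline that is easy to reach and often hard to beat. The standard example is a system of linear equations over $\F$. A random assignment satisfies half of the weight in expectation, while satisfying a $1/2+\eps$ fraction is $\NP$-hard, even for nearly satisfiable systems with three variables per equation~\cite{hastad}. It is natural to measure the cost of beating the baseline in terms of the additive gain.

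Parameterized complexity provides the language for this. An instance is a pair $(I,k)$, and $O^{\star}(\cdot)$ hides factors polynomial in the input length $|I|$ and in $k$. A \emph{kernelization} maps $(I,k)$ in polynomial time to an equivalent instance of the same problem, the \emph{kernel}, whose size and parameter are bounded by a function of $k$. If the output may belong to another problem, it is called a \emph{bikernel} or a \emph{compression}. Unless stated otherwise, our randomized algorithms and kernelizations have one-sided error: they are always right on no-instances, and they are right on yes-instances with probability at least $1/2$.

The central problem of this paper was posed by Mahajan, Raman and Sikdar~\cite{mrs}. We use the normalization of Kim and Williams~\cite{kw}.

\begin{quote}
\MLA: The input is an integer $k\geq 1$ and a system of $m$ linear equations over $\F$ in $n$ variables. Each equation contains at least one variable and has a positive integer weight, and the total weight is $W$. Decide whether some assignment satisfies equations of total weight at least $W/2+k/2$.
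\end{quote}

If every equation has at most $c$ variables, the problem is called \textsc{Max-$c$-Lin-2 Above Average}.

\medskip
\noindent {\bf Previous Work.} The main theorem of Kim and Williams~\cite{kw} solves \textsc{Max-$c$-Lin-2 Above Average} in time $O(2^{c(c+1)k/2}\cdot m)$, by means of a kernel with $c(c+1)k/2$ variables. Crowston et al.~\cite{cfg} lowered the number of variables to $c(k-1)$ in our normalization. Building on~\cite{swat}, they also treated unbounded arity, obtaining time $O^{\star}(2^{O(k\log k)})$ and a kernel with $O(k^2\log k)$ variables. That kernel may have $2^{O(k\log k)}$ equations, and they asked whether a kernel of polynomial size exists. To our knowledge these bounds have not been improved; see~\cite{survey} for a survey.

For permutation CSPs of arity at most three, Gutin et al.~\cite{gimy} gave kernels with $O(k^2)$ variables, and Kim and Williams~\cite{kw} gave bikernels with $O(k)$ variables. For arbitrary fixed arity, Makarychev, Makarychev and Zhou~\cite{mmz} obtained $O(k^2)$ variables and time $O^{\star}(2^{O(k^2\log k)})$.

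\medskip
\noindent {\bf Our contribution.} We remove the arity from both the running time and the kernel bound of~\cite{kw}.

\begin{theorem}\label{thm:alg}
\MLA{} can be solved in randomized time $O^{\star}(2^k)$ and in deterministic time $O^{\star}(4^k)$.
\end{theorem}

\begin{theorem}\label{thm:lin}
For every fixed $\eps>0$, \MLA{} has a randomized kernel with at most $(1+\eps)k$ variables and the same parameter $k$.
\end{theorem}

Without randomness we obtain $k^2$ variables (Corollary~\ref{cor:det}). The results carry over to all Boolean CSPs.

When the arity is unbounded, a system with few variables can still have exponentially many equations. Our next result reduces the total size of the kernel from exponential to quasi-polynomial.

\begin{theorem}\label{thm:qp}
\MLA{} has a randomized kernel of size $k^{O(\log k)}$.
\end{theorem}

This falls short of the polynomial kernel asked for in~\cite{cfg}. We do reach polynomial size if the target problem is not required to be in $\NP$.

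\begin{theorem}\label{thm:comp}
\MLA{} has a randomized compression to $O(k^4)$ bits, with two-sided error at most $1/4$.
\end{theorem}

Lastly, we extend the linear bound for permutation CSPs to all arities.

\begin{theorem}\label{thm:perm}
For every fixed $c\geq 2$, \textsc{Max-$c$-Permutation CSP Above Average} has a deterministic kernel with $O(k)$ variables. It can therefore be solved in time $O^{\star}(2^{O(k\log k)})$.
\end{theorem}

\section{Preliminaries}

For $a,x\in\F^n$ let $\chi_a(x)=(-1)^{a\cdot x}$. Every function $g:\F^n\to\mathbb{R}$ has a unique expansion $g=\sum_a\hat g(a)\chi_a$, where $\hat g(a)=\Ex[g\chi_a]$. Expectations are over the uniform distribution unless indicated. We call $g$ \emph{integral} if all $\hat g(a)$ are integers. The norm $\|\hat g\|_1=\sum_a|\hat g(a)|$ is submultiplicative. It equals $1$ for the indicator $1_H$ of an affine subspace $H$.

The \emph{excess} $f(x)$ of an assignment $x$ is the weight it satisfies minus the weight it falsifies. An equation $a\cdot x=\beta$ of weight $w$ contributes $w(-1)^{\beta}\chi_a$ to $f$. Thus $f$ is integral and has mean zero, and every such function is the excess of a system. We call $x$ a \emph{solution} if $f(x)\geq k$. The yes-instances are exactly those with a solution.

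A system is \emph{reduced} if no two equations have the same left-hand side. Collecting the terms of $f$ reduces a system without changing its excess. In a reduced system, $m$ is the number of nonzero coefficients of $f$, and $W=\|\hat f\|_1$.

\begin{observation}\label{obs:restrict}
Let $H\subseteq\F^n$ be an affine subspace, and let $\mu(H)$ be the mean of $f$ on $H$. In polynomial time we can write the restriction of $f$ to $H$, as a function of the free variables, in the form $\mu(H)+h$. Here $\mu(H)$ is an integer, and $h$ is integral, has mean zero and has at most $m$ terms. We can also find $x\in H$ with $f(x)\geq\mu(H)$ in polynomial time.
\end{observation}

The first part follows by substitution, and the second by the method of conditional expectations.

Let $Y_k$ be the yes-instance consisting of the equation $x_1=0$ with weight $k$. Let $N_k$ be the no-instance with one variable and no equation. If a reduced system has an equation of weight $w\geq k$, then $f$ has mean $w$ on the hyperplane of that equation, so the answer is yes. To \emph{normalize} an instance, we reduce it and then replace it by $Y_k$ if some weight is at least $k$. We normalize the input and all systems produced by our kernelizations. Hence all weights are at most $k$, and $W\leq km$. Normalization already decides the case $k=1$.

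To obtain a kernel it suffices to bound the number of variables. Indeed, an instance that is longer than its number of possible assignments can be solved in polynomial time by exhaustive search.

\section{Max-Lin-2 Above Average}\label{sec:lin}

Crowston et al.~\cite{swat} introduced the operation of imposing an equation and merging the remaining ones. The algorithm of~\cite{cfg} branches over $n$ choices for the equation to impose. Our starting point is that a single weighted random choice is good with probability more than $1/2$, and that this remains true at every later step.

Consider the following procedure. Start with $H=\F^n$, and repeat these steps while $\mu(H)<k$.
\begin{enumerate}
\item Write $f=\mu(H)+h$ on $H$ as in Observation~\ref{obs:restrict}. If $h=0$, report failure.
\item Choose a term $\hat h(a)\chi_a$ with probability $|\hat h(a)|/\|\hat h\|_1$.
\item Replace $H$ by the half of $H$ on which this term is positive.
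\end{enumerate}

\begin{lemma}\label{lem:walk}
The procedure performs at most $k$ iterations. On a yes-instance, it ends with $\mu(H)\geq k$ with probability at least $2^{-k}$.
\end{lemma}

\begin{proof}
On the half chosen in Step~3, the selected term equals $|\hat h(a)|$ and every other term of $h$ has mean zero. So $\mu(H)$ increases by $|\hat h(a)|\geq 1$. Since it starts at $0$, there are at most $k$ iterations.

Fix a solution $x^*$, and suppose that $x^*\in H$ at the start of an iteration. Then $h(x^*)\geq k-\mu(H)>0$. In particular $h\neq 0$, and the terms that are positive at $x^*$ carry more than half of $\|\hat h\|_1$. Hence $x^*$ remains in $H$ with probability more than $1/2$. With probability at least $2^{-k}$ it remains in $H$ throughout, and then the procedure does not fail.
\end{proof}

The lemma also shows that solutions are plentiful, however large $n$ is.

\begin{lemma}\label{lem:dense}
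For a yes-instance there is an affine subspace $H$ such that the function $g=1_H\cdot(f-k+1)$ satisfies $\Ex g\geq 2^{-k}$. Moreover, at least a $2^{-k}/W$ fraction of all assignments are solutions.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:walk}, some $H$ of codimension at most $k$ has $\mu(H)\geq k$. This gives the first statement. Since $f$ is integer-valued, $g(x)\leq 0$ whenever $x$ is not a solution. Also $g(x)\leq W$ for all $x$. The second statement follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:alg}}
The randomized algorithm runs the procedure $2^k$ times. If a run ends with $\mu(H)\geq k$, then Observation~\ref{obs:restrict} yields a solution. On a yes-instance this happens with probability at least $1-1/e$.

For the deterministic algorithm we use small-bias sets~\cite{nn}. For every $\delta\in(0,1)$, Alon et al.~\cite{aghp} construct a multiset $X\subseteq\F^n$ of size $O((n/\delta)^2)$ such that $|\Ex_{x\in X}\chi_a(x)|\leq\delta$ for all $a\neq0$. The construction takes time $|X|\cdot(n+\log(1/\delta))^{O(1)}$. Set $\delta=2^{-k}/(W+k)$ and evaluate $f$ on all of $X$, which takes time $O^{\star}(4^k)$.

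On a yes-instance, the function $g$ of Lemma~\ref{lem:dense} has $\|\hat g\|_1\leq W+k-1$. Therefore
\[
\Ex_{x\in X}g(x)\;\geq\;2^{-k}-\delta(W+k-1)\;>\;0 .
\]
So $g(x)>0$ for some $x\in X$, and this $x$ is a solution.
\end{proofof}

Under the Exponential Time Hypothesis there is no $O^{\star}(2^{o(k)})$-time algorithm, even for arity three~\cite[Theorem~4]{kw}. Consequently there is no kernel with $o(k)$ variables. The randomized form of the hypothesis excludes randomized algorithms and kernels in the same way. We now match this bound by restricting the instance to a random subspace.

\begin{proofof}{Theorem~\ref{thm:lin}}
We may assume $\eps\leq1$. We show that the error probability is at most $1/16$.

If $n\leq k$, return the instance. Otherwise $W\leq km$ is polynomial in $|I|$. If $\eps k<8$ or $W>2^{\eps k/4}$, then $4^k\leq\max(4,W)^{8/\eps}$. In this case the deterministic algorithm of Theorem~\ref{thm:alg} runs in polynomial time, and we return $Y_k$ or $N_k$.

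In the remaining case let $d=\lfloor(1+\eps)k\rfloor$. Choose $A\in\F^{n\times d}$ and $b\in\F^n$ uniformly and independently, and substitute $x=Az+b$. The equation $a\cdot x=\beta$ becomes $(A^{T}a)\cdot z=\beta+a\cdot b$. If some left-hand side becomes zero, return $N_k$. This has probability at most $m2^{-d}$. Otherwise return the new system with parameter $k$. Its excess is $f(Az+b)$, so a no-instance is always mapped to a no-instance.

Suppose the input is a yes-instance, and let $p\geq 2^{-k}/W$ be the density of its solutions. The $2^d$ points $Az+b$ are uniform and pairwise independent. The number of solutions among them has mean $p2^d$ and variance at most $p2^d$. By Chebyshev's inequality, it is zero with probability at most $1/(p2^d)$. The total error probability is thus at most
\[
m2^{-d}+2^{k}W2^{-d}\;\leq\;2^{k+1-d}\,W\;\leq\;2^{2-3\eps k/4}\;\leq\;1/16 .
\]
\end{proofof}

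Theorem~\ref{thm:alg} also improves the deterministic kernel of~\cite{cfg}, by the argument used there.

\begin{corollary}\label{cor:det}
\MLA{} has a deterministic kernel with at most $k^2$ variables and the same parameter $k$.
\end{corollary}

\begin{proof}
Let $k\geq2$. Keep the variables that correspond to a column basis of the coefficient matrix, and set the others to zero. The system stays reduced, its maximum excess is unchanged, and its matrix now has rank $n$. For such systems, Crowston et al.~\cite{swat} (see also~\cite[Section~3]{cfg}) proved that $k\leq m\leq 2^{n/(k-1)}-2$ implies the existence of a solution.

If $m\geq2^k$, we solve the instance in polynomial time by Theorem~\ref{thm:alg}. If $m<k$, then $n\leq m<k$. Otherwise, either the cited result shows that the answer is yes, or $n<(k-1)\log_2(m+2)\leq k^2-1$.
\end{proof}

\section{The Size of the Kernel}\label{sec:size}

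In this section we prove Theorems~\ref{thm:qp} and~\ref{thm:comp}. We assume $2\leq k\leq|I|$, since for larger $k$ the instance is already short. It is convenient to work with the integral function
\[
F=k-1-f .
\]
Its mean is $k-1$, and $x$ is a solution exactly when $F(x)<0$. Call an instance \emph{tame} if $\Ex|F|\leq k+1$. Every no-instance is tame, and so is $Y_k$.

\begin{lemma}\label{lem:tame}
A randomized polynomial-time algorithm maps each instance to one with the same parameter $k$ and at most $2k$ variables. A no-instance is always mapped to a no-instance. A yes-instance is mapped to a tame yes-instance with probability at least $7/8$.
\end{lemma}

\begin{proof}
Apply the kernelization of Theorem~\ref{thm:lin} with $\eps=1$, which errs with probability at most $1/16$. Then test $3W$ uniformly random assignments of the resulting instance. Return $Y_k$ if one of them is a solution, and return the instance otherwise.

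Let $F_-=\max(-F,0)$, so that $F_-\leq W$ and $\Ex|F|=k-1+2\Ex F_-$. If the instance is not tame, then $\Ex F_->1$. In that case the solutions have density at least $1/W$, and all tests miss with probability at most $e^{-3}<1/16$.
\end{proof}

The outline of the proof of Theorem~\ref{thm:qp} is as follows. A certificate fixes the variables one at a time and follows the conditional mean of $F$ until it becomes negative. The mean of a nonnegative function can at most double when its domain is halved. So as long as the means stay small, it suffices to know them modulo a small power of two. Modulo $2^r$ they are polynomials of degree less than $r$, which have short descriptions. Finally, a random change of basis keeps the means small along the way to a solution.

The degree bound is a standard fact about characters. The idea of combining it with sums over a random subspace through a given point is adapted from the work of Kaufman, Lovett and Porat~\cite{klp} on Reed--Muller codewords of low weight.

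\begin{proofof}{Theorem~\ref{thm:qp}}
Apply Lemma~\ref{lem:tame}, and let $n$, $m$ and $F$ refer to its output. Put
\[
L=16n(k+1),\qquad M=2^r,\qquad N=(n+1)^r,
\]
where $r$ is the least integer with $2^r>3L$. Since $n\leq2k$, we have $r=O(\log k)$ and $N=k^{O(\log k)}$. If $m\leq N$, the instance has size $k^{O(\log k)}$ and we return it. So assume $N<m$. Then time polynomial in $N$ is polynomial in $|I|$.

Choose a uniformly random invertible matrix $A\in\F^{n\times n}$, and let $G(y)=F(Ay)$. This function is integral and has at most $m+1$ terms. For $0\leq i\leq n$, let $G_i(y)$ be the mean of $G$ over all points that agree with $y$ in the first $i$ coordinates. Equivalently, $G_i$ is the sum of the terms of $G$ that involve only $y_1,\dots,y_i$. Thus $G_i$ is integral, $G_0=k-1$ and $G_n=G$. With $e_i$ the $i$-th unit vector, we have
\begin{equation}\label{eq:half}
2G_{i-1}(y)=G_i(y)+G_i(y+e_i)\qquad(1\leq i\leq n).
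\end{equation}

Let $\rho_i(y)\in\{0,\dots,M-1\}$ be the residue of $G_i(y)$ modulo $M$. Say that $y$ is \emph{accepted} if there is a $t\in\{1,\dots,n\}$ such that
\[
\rho_i(y)\leq L\ \text{ for all }1\leq i<t,\qquad\text{and}\qquad\rho_t(y)>2L .
\]

\begin{claim}\label{clm:sound}
For a no-instance, no $y$ is accepted, whatever the choice of $A$.
\end{claim}

\begin{proof}
All the functions $G_i$ are nonnegative. If $G_{i-1}(y)\leq L$, then \eqref{eq:half} gives $0\leq G_i(y)\leq2L<M$, and hence $\rho_i(y)=G_i(y)\leq2L$. Now suppose that $\rho_i(y)\leq L$ for all $1\leq i<t$. Starting from $G_0\leq L$, induction gives $G_i(y)\leq L$ for all $i<t$. One more step gives $\rho_t(y)\leq2L$.
\end{proof}

\begin{claim}\label{clm:complete}
For a tame yes-instance, some $y$ is accepted with probability at least $7/8$ over the choice of $A$.
\end{claim}

\begin{proof}
Fix a solution $x^*$ and let $y^*=A^{-1}x^*$. Write $\mu_i=G_i(y^*)$ and $s_i=G_i(y^*+e_i)$. Then $s_i$ is the mean of $F(x^*+Av)$ over the vectors $v$ with $v_1=\dots=v_{i-1}=0$ and $v_i=1$. Each such $v$ is nonzero, so $Av$ is uniform among the nonzero vectors. Therefore
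\[
\Ex_A|s_i|\;\leq\;\frac{2^n}{2^n-1}\,\Ex|F|\;\leq\;2(k+1).
\]
By Markov's inequality and a union bound, $|s_i|\leq L$ holds for all $i$ with probability at least $1-2n(k+1)/L=7/8$. Assume that it does.

We have $\mu_n=F(x^*)<0$, and $\mu_{i-1}=(\mu_i+s_i)/2$ by \eqref{eq:half}. Downward induction shows that $\mu_i\leq L$ for all $i$. Let $t$ be the least index with $\mu_t<0$. Since $\mu_0=k-1$, we have $t\geq1$. For $i<t$ we have $0\leq\mu_i\leq L$, so $\rho_i(y^*)\leq L$. Moreover $\mu_t=2\mu_{t-1}-s_t\geq-L$, so $\rho_t(y^*)\geq M-L>2L$. Thus $y^*$ is accepted.
\end{proof}

\begin{claim}\label{clm:circuit}
In polynomial time we can construct a Boolean circuit of size $N\cdot k^{O(1)}$ that decides whether $y$ is accepted.
\end{claim}

\begin{proof}
Identify each $a\in\F^n$ with a subset of $[n]=\{1,\dots,n\}$, and regard the $y_j\in\{0,1\}$ as integers. Then
\[
\chi_a(y)=\prod_{j\in a}(1-2y_j)=\sum_{S\subseteq a}(-2)^{|S|}\prod_{j\in S}y_j .
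\]
The terms with $|S|\geq r$ vanish modulo $M$. Since $G$ is integral,
\[
G_i(y)\;\equiv\sum_{S\subseteq[i],\ |S|<r}\Big((-2)^{|S|}\sum_{a:\ S\subseteq a\subseteq[i]}\hat G(a)\Big)\prod_{j\in S}y_j\pmod M .
\]
For each $i$ there are at most $N$ coefficients. Each is computed by one pass over the terms of $G$, and its residue has $r$ bits. The circuit has these residues built in. It evaluates the $n$ polynomials modulo $M$ and tests the acceptance condition.
\end{proof}

It remains to turn the circuit into a system of equations. Circuit satisfiability reduces in polynomial time to unweighted \textsc{Max Cut}, which is $\NP$-complete~\cite{gjs}. A graph with $q$ edges has a cut of size at least $s$ exactly when the equations $x_u+x_v=1$, one for each edge $uv$, have an assignment of excess at least $2s-q$. We return this system with parameter $2s-q$, or $Y_k$ if $2s-q\leq0$. Its size and parameter are polynomial in the size of the circuit, hence $k^{O(\log k)}$. By Lemma~\ref{lem:tame} and Claims~\ref{clm:sound} and~\ref{clm:complete}, no-instances are always mapped to no-instances, and yes-instances are mapped to yes-instances with probability at least $(7/8)^2$.
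\end{proofof}

For the compression we use the sampling argument of Bruck and Smolensky~\cite{bs}, with the roles of a function and its Fourier transform exchanged. Since $F$ is integral, approximate values of its coefficients determine it exactly.

\begin{proofof}{Theorem~\ref{thm:comp}}
Apply Lemma~\ref{lem:tame}. With probability at least $7/8$ we obtain an equivalent tame instance with $n\leq2k$. Assume that this happens. Let $D=W+k$, so that $|F|\leq D$ everywhere, and let $R=8(k+2)(n+4)$.

Perform $RD$ independent trials. In each trial, choose $x$ uniformly, and with probability $|F(x)|/D$ append the pair $(x,\operatorname{sign}F(x))$ to a list. This takes polynomial time. For $a\in\F^n$ let
\[
Z_a=\sum_{(x,\sigma)\text{ in the list}}\sigma\chi_a(x).
\]
Each trial contributes to $Z_a$ a variable in $[-1,1]$ with mean $\hat F(a)/D$ and second moment at most $(k+1)/D$. So $Z_a$ has mean $R\hat F(a)$ and variance at most $R(k+1)$. Bernstein's inequality gives
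\[
\Pr\big[\,|Z_a-R\hat F(a)|\geq R/2\,\big]\;\leq\;2\exp\Big(-\frac{R^2/4}{2R(k+1)+2R/3}\Big)\;\leq\;2e^{-(n+4)} .
\]
By a union bound, with probability at least $15/16$, the integer nearest to $Z_a/R$ is $\hat F(a)$ for all $2^n$ vectors $a$. By Markov's inequality, with probability at least $15/16$, the list has at most $16R(k+1)$ entries.

We output $n$, $R$ and the list, or a fixed string if the list is longer than this. The output has $O(Rkn)=O(k^4)$ bits. The target problem asks whether the function whose coefficients are the rounded values $Z_a/R$ is negative somewhere. (It also admits the original instances, marked as such, to cover the case $k>|I|$.) This problem is decidable in polynomial space. The total error probability is at most $1/8+1/16+1/16=1/4$.
\end{proofof}

Kernel lower bounds are usually proved by OR- or AND-composition. That method also excludes bounded-error compressions into arbitrary problems, unless $\NP\subseteq{\sf coNP}/{\sf poly}$~\cite{drucker}. By Theorem~\ref{thm:comp}, it cannot be expected to rule out a polynomial kernel for \MLA.

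\section{Boolean Max-$c$-CSP Above Average}

An instance of a Boolean CSP of arity $c$ consists of predicates on at most $c$ Boolean variables each, given by truth tables and carrying positive integer weights. Let $\Phi(x)$ be the weight satisfied by $x$. As in~\cite{kw}, \textsc{Max-$c$-CSP Above Average} asks whether $\max\Phi\geq\Ex\Phi+k/2^c$. The exponent for this problem was $c(c+1)k/2$ in~\cite{kw}, and $ck$ follows from~\cite{cfg}.

\begin{corollary}
For every $c$, \textsc{Max-$c$-CSP Above Average} can be solved in randomized time $O^{\star}(2^k)$ and in deterministic time $O^{\star}(4^k)$. For every fixed $\eps>0$ it has a randomized bikernel with at most $(1+\eps)k$ variables.
\end{corollary}

\begin{proof}
We use the reduction of~\cite{alon,swat,kw}. A predicate on at most $c$ variables has at most $2^c$ nonzero Fourier coefficients, and all of them are multiples of $2^{-c}$. Hence $f=2^c(\Phi-\Ex\Phi)$ is the excess of a system that can be computed in time polynomial in the input length and $2^c$. The question is whether $\max f\geq k$, so Theorems~\ref{thm:alg} and~\ref{thm:lin} apply.
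\end{proof}

\section{Max-$c$-Permutation CSP Above Average}

In a permutation CSP of arity $c$ we seek a linear ordering of a set $V$ of variables. Each constraint is an arbitrary predicate of the relative order of at most $c$ variables, and it has a positive integer weight. Let $\Phi$ denote the satisfied weight. As in~\cite{kw}, \textsc{Max-$c$-Permutation CSP Above Average} asks whether $\max\Phi\geq\Ex\Phi+k/(c!4^c)$. For fixed $c$, the choice of this denominator affects only the constants in Theorem~\ref{thm:perm}.

We follow the plan of~\cite{gimy,kw}, which was also used by Guruswami and Zhou~\cite{gz}. The variables are placed into a constant number of buckets, ties are broken at random, and the result is read as a system of linear equations. The difficulty is that a variable which matters for the ordering might disappear from the system. For $c\leq3$, Kim and Williams exclude this by reduction rules and explicit Fourier calculations. We show by interpolation that it cannot happen for any $c$, once there are $c^2$ buckets.

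Let $t=\lceil2\log_2c\rceil\geq2$ and $B=2^t\geq c^2$. For a finite set $U$, a point of $[0,1)^U$ with distinct coordinates determines an ordering of $U$, and a uniform point gives a uniform ordering. We ignore the null set of points with ties. An \emph{order function} is a real linear combination of indicators of chains $x_{u_1}<\dots<x_{u_j}$ with $1\leq j\leq c$. In particular, $\Phi$ is an order function on $[0,1)^V$. A \emph{cell} is a product of intervals of the form $[i/B,(i+1)/B)$ with $0\leq i<B$, one for each coordinate.

The next proof uses the fact, also exploited in~\cite{mmz}, that conditional expectations of order functions are piecewise polynomial.

\begin{lemma}\label{lem:cells}
An order function $\Psi$ that has mean zero on every cell is identically zero.
\end{lemma}

\begin{proof}
For $S\subseteq U$, let $\Psi_S$ be obtained from $\Psi$ by integrating out the coordinates outside $S$. We show that $\Psi_S=0$ whenever $|S|\leq c$. This is clear for $S=\emptyset$. Otherwise list the elements of $S$ in any order as $u_1,\dots,u_s$, and consider the region $x_{u_1}<\dots<x_{u_s}$.

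On this region, $\Psi_S$ is a polynomial $p$ of degree at most $c-1$. It suffices to check this for the indicator of one chain. If the chain avoids $S$, its conditional probability is constant. If its variables in $S$ are in the wrong order, the probability is zero. Otherwise those variables cut $[0,1)$ into gaps, and the probability is a product of factors $\ell^j/j!$. Here $\ell$ is the length of a gap, and $j$ is the number of chain variables outside $S$ that must fall into it. The exponents $j$ sum to at most $c-1$.

Let $q(z)$ be the mean of $p$ over the box $z+[0,1/B)^s$. Then $q$ is a polynomial with the same top-degree homogeneous part as $p$. Consider the grid of points $z$ with
\[
z_i\in\Big\{\frac{(i-1)c+j}{B}\ :\ 0\leq j<c\Big\}\qquad(i=1,\dots,s).
\]
Since $sc\leq B$, the box at each grid point lies inside the region. So $q(z)$ is an average of the means of $\Psi$ over cells, and it equals zero. A polynomial of degree at most $c-1$ that vanishes on a grid with $c$ values in each coordinate is zero. Hence $q=0$ and $p=0$. The order of $S$ was arbitrary, so $\Psi_S=0$.

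Finally, write $\Psi=\sum_j\psi_j$, where $\psi_j$ depends on a set $S_j$ of at most $c$ coordinates. Then
\[
\Ex\Psi^2=\sum_j\Ex[\psi_j\Psi]=\sum_j\Ex[\psi_j\Psi_{S_j}]=0 .
\]
Every ordering has positive probability, so $\Psi$ vanishes on all of them.
\end{proof}

Index the cells of $[0,1)^V$ by $\beta\in\{0,\dots,B-1\}^V$, and let $\bar\Phi(\beta)$ be the mean of $\Phi$ on the cell $\beta$.

\begin{lemma}\label{lem:irrelevant}
If $\bar\Phi$ does not depend on $\beta_v$, then moving $v$ within an ordering never changes $\Phi$.
\end{lemma}

\begin{proof}
Add a new coordinate $v'$. Let $\Phi'$ be obtained from $\Phi$ by writing $x_{v'}$ in place of $x_v$. Then $\Phi-\Phi'$ is an order function on $[0,1)^{V\cup\{v'\}}$ with mean zero on every cell. By Lemma~\ref{lem:cells} it is identically zero.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:perm}}
Encode each $\beta_v$ by $t$ bits. On a given cell, a constraint is satisfied with a probability whose denominator is $n_1!\cdots n_B!$, where $n_i$ counts the variables of the constraint in the $i$-th bucket. This denominator divides $c!$. The probability depends on at most $ct$ bits, so its Fourier coefficients are multiples of $1/(c!2^{ct})$. Since $\Ex\bar\Phi=\Ex\Phi$, the function
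\[
f=c!\,2^{ct}\,(\bar\Phi-\Ex\Phi)
\]
is the excess of a reduced system with at most $\ell=ct$ variables per equation. For fixed $c$ we can compute this system in polynomial time.

Put $\kappa=2^{c(t-2)}k$. Kim and Williams~\cite[Theorem~3]{kw} proved that a reduced system with at most $\ell$ variables per equation has an assignment of excess at least $\kappa$, provided that at least $\ell(\ell+1)\kappa/2$ variables occur in it. If that many bits occur in our system, then some cell has $\bar\Phi(\beta)\geq\Ex\Phi+k/(c!4^c)$. Some ordering does at least as well as this mean, so we return a trivial yes-instance.

Otherwise let $V'$ be the set of variables $v$ for which some bit of $\beta_v$ occurs in the system. Then $|V'|<\ell(\ell+1)\kappa/2=O(k)$. By Lemma~\ref{lem:irrelevant}, $\Phi$ depends only on the relative order of $V'$. Place the other variables first, in a fixed order, and substitute this choice into every constraint. We obtain an instance of arity at most $c$ on $V'$ with the same maximum and the same mean. Constraints that have become constant can be deleted, as this shifts both quantities equally. This is the required kernel. Trying all $|V'|!$ orderings gives the stated running time.
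\end{proofof}

We close with three questions that our results leave open. The main one is whether \MLA{} has a kernel of polynomial size. The second is whether the kernels of Theorems~\ref{thm:lin} and~\ref{thm:qp} can be made deterministic. The third is whether the time $O^{\star}(2^{O(k)})$, proved in~\cite{kw} for permutation CSPs of arity at most three, can be achieved for every arity. A linear kernel alone does not give this, because arity four already admits no $2^{o(|V|\log|V|)}$-time algorithm under the Exponential Time Hypothesis~\cite{kg}.

\end{document}
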